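\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\U}{\mathcal{U}}

\title{Dynamic Uniform Pricing from a Single Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller offers $n$ items, one copy of each, to a sequence of buyers whose
subadditive valuations she does not know. Chakraborty, Huang and Khanna
proved that a random per-item price, redrawn for every buyer, earns an
$\Omega(1/\log^2 n)$ fraction of the optimal social welfare. We give a
self-contained proof of this theorem, for the same strategy, that consists
of one elementary inequality applied twice. It uses no supported sets and no
properties of demand curves.

With fewer thresholds in the strategy, the same argument improves the
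approximation ratio to $O(\log^2 n/\log\log n)$. We also show that no
dynamic uniform strategy does asymptotically better.
\end{abstract}

\section{Introduction}

In the \textsc{Item Pricing} problem with limited supply, buyers visit a
seller one at a time. Each sees a price on every remaining item and takes a
bundle whose value to her exceeds its total price by as much as possible.
The seller wants a large revenue. She knows that the valuations are
subadditive, but she knows neither the valuations nor the number and order
of the buyers.

\medskip\noindent
{\bf Pricing Strategies:} A strategy is \emph{uniform} if each buyer sees
one common price on all remaining items. It is \emph{dynamic} if prices may
change between buyers, and \emph{static} otherwise.

\medskip\noindent
{\bf Social Welfare:} The benchmark is $\opt$, the largest total value of an
allocation of the items. A strategy is an \emph{$\alpha$-approximation} if
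its expected revenue is at least $\opt/\alpha$ for every arrival order. As
in \cite{BBM08,CHK09}, the seller is given $\opt$ up to a constant factor.

\medskip\noindent
{\bf Related Work:} Balcan, Blum and Mansour \cite{BBM08} showed that a
random static uniform price is an $O(\log n)$-approximation for one buyer
and a $2^{O(\sqrt{\log n\log\log n})}$-approximation for many subadditive
buyers. Chakraborty, Huang and Khanna \cite{CHK09} reduced the latter ratio
to $O(\log^2 n)$ with a dynamic uniform strategy. This is their main theorem
(Theorem 4.1; all comparisons here refer to the arXiv version). They also
proved a lower bound of $\Omega((\log n/\log\log n)^2)$ for such strategies,
as well as results on static and monotone pricing that we do not revisit.

Their proof is the simplest earlier one known to us. It works with
\emph{supported} sets, which a buyer takes in full at a given price, and
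passes through four lemmas. Subsets of a supported set retain their value
(Lemma 2.1). Demand is a monotone step function of the price, and utility is
its integral (Lemma 2.2, quoted from \cite{BBM08}). One estimate of this
integral finds large supported sets inside an optimal allocation
(Lemma 2.3), and another extracts revenue from their unsold parts
(Lemma 4.1).

Later polylogarithmic guarantees concern other models. Anshelevich and Sekar
\cite{AS17} obtain $O(\log^2 n)$ with static non-uniform prices for known
XOS valuations, by charging the welfare lost between successive benchmarks
to revenue. Chawla et al.\ \cite{CCD24} approximate an ex ante revenue
benchmark for subadditive buyers with known priors.

\paragraph{Our Results and Techniques}
The main contribution is a short proof of the $O(\log^2 n)$ guarantee
(Theorem~\ref{thm-main}). Two further results, which that proof does not
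need, close the gap between the bounds of \cite{CHK09}.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l||l|l|}
\hline
{\bf Dynamic uniform pricing} & {\bf In \cite{CHK09}} & {\bf Here}\\
\hline
Strategy of \cite{CHK09} & $O(\log^2 n)$ &
  $O(\log^2 n)$ [Thm.~\ref{thm-main}]\\
\hline
Fewer thresholds & --- &
  $O(\log^2 n/\log\log n)$ [Thm.~\ref{thm-sparse}]\\
\hline
Lower bound & $\Omega((\log n/\log\log n)^2)$ &
  $\Omega(\log^2 n/\log\log n)$ [Thm.~\ref{thm-lower}]\\
\hline
\end{tabular}
\end{center}

The difficulty with subadditive valuations is that a few sold items may
carry most of the value of a bundle. Supported sets rule this out. We allow
it instead: a few items that carry much value remain attractive at twice the
price, so they contribute little to the \emph{difference} between the
buyer's utilities at prices $p$ and $2p$. Lemma~\ref{lem-split} bounds this
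difference directly, and the differences telescope.

Several ingredients come from earlier work. The strategy is that of
\cite{CHK09}, and so is the plan of counting sold items through revenue and
unsold items through utility, which is standard for fixed-price auctions
\cite{DNS06}. The case $A=\emptyset$ of our lemma is a discrete form of the
known conversion of utility into revenue \cite{BBM08},
\cite[Lemma 3.1]{CTT19}. It also appears in constructions of supporting
prices; see \cite[Lemma 3.6]{CFH26}, which follows \cite{D07}. The closest
precedent for our handling of the sold items is the prophet inequality of
D\"utting, Kesselheim and Lucier \cite{DKL20}. They too bound the value of
the lost items by the benchmark at the next scale, and then telescope. Their
scales are marginal probabilities, and they obtain prices from the
valuations by linear programming duality. Our scales are the posted prices
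themselves.

\section{Preliminaries}

Let $I$ be the set of $n$ items, and let $B_1,\dots,B_m$ be the buyers.
Buyer $B_i$ has a valuation $v_i:2^I\to\mathbb{R}_{\ge0}$ with
$v_i(\emptyset)=0$ that is \emph{subadditive}:
$v_i(S\cup T)\le v_i(S)+v_i(T)$ for all $S,T\subseteq I$. Monotonicity is
not assumed. A valuation is \emph{XOS} if it is a maximum of non-negative
additive functions; such valuations are subadditive. We write $\opt$ for the
maximum of $\sum_i v_i(T_i)$ over pairwise disjoint sets
$T_1,\dots,T_m\subseteq I$, and $R$ for the seller's revenue. The symbol
$\log$ denotes the logarithm to base $2$.

\medskip\noindent
{\bf Notation:} The utility of $B_i$ when the items of $T$ are offered at
price $p$ each is
\[
  \U_i(T,p)=\max_{S\subseteq T}\bigl(v_i(S)-p|S|\bigr).
\]
A set attaining this maximum is \emph{demanded from $T$ at price $p$}. A
buyer may take any set demanded from the remaining items.

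\section{Dynamic Uniform Pricing Strategies}

We first analyze the strategy of \cite{CHK09}. We then change its set of
thresholds, and show that the resulting ratio is optimal up to a constant
factor.

\subsection{The Algorithm and Its Analysis}

The seller knows a number $H$ with $\opt\le H\le c\cdot\opt$, where $c\ge2$
is a constant. Put $K=\lceil\log(2cn)\rceil$ and $p_j=H/2^j$ for $j\ge0$.
She first draws a \emph{threshold} $p_j$ uniformly from
$\{p_1,\dots,p_K\}$. For each arriving buyer she then draws a fresh price
uniformly from $\{p_1,\dots,p_j\}$ and posts it on all remaining items. For
$H=\opt$ and $c=2$ we have $K=\lceil\log n\rceil+2$, and this is exactly the
strategy of \cite{CHK09}.

\begin{theorem}[Chakraborty, Huang and Khanna]\label{thm-main}
For subadditive buyers, in any order and with any tie-breaking, this
strategy satisfies
\[
  \E[R]\ \ge\ \frac{\opt}{2K(K+1)}
  \ =\ \Omega\Bigl(\frac{\opt}{\log^2 n}\Bigr).
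\]
\end{theorem}

The proof rests on the following inequality.

\begin{lemma}\label{lem-split}
Let $T,A\subseteq I$ and $0\le p\le q$. If $B_i$ demands $D$ from $T$ at
price $p$, then
\[
  \U_i(T,p)-\U_i(T,q)\ \le\ \U_i(A,p)+(q-p)\,|D\setminus A|.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem-split}]
We have $\U_i(T,p)=v_i(D)-p|D|$. By subadditivity, this is at most
\[
  \underbrace{v_i(D\cap A)-p|D\cap A|}_{\le\ \U_i(A,p)}
  \ +\ \underbrace{v_i(D\setminus A)-q|D\setminus A|}_{\le\ \U_i(T,q)}
  \ +\ (q-p)\,|D\setminus A|. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Condition on the threshold being $p_j$, and write $\E_j$ for the conditional
expectation. Let $A_i$ be the set of items remaining when $B_i$ arrives, and
let $R_i$ be her payment. No bundle is worth more than $p_0=H$, so all
utilities at price $p_0$ are zero.

First apply the lemma with $T=A_i$ and $A=\emptyset$ to the set that $B_i$
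buys. If her price is $p_t$, then taking $q=2p_t$ gives
$R_i\ge\U_i(A_i,p_t)-\U_i(A_i,p_{t-1})$. The index $t$ is uniform on
$\{1,\dots,j\}$ and independent of $A_i$, and these $j$ differences sum to
$\U_i(A_i,p_j)$. Hence
\begin{equation}\label{eq-utility}
  \E_j[\U_i(A_i,p_j)]\ \le\ j\,\E_j[R_i].
\end{equation}

Next fix an optimal allocation $(T_1,\dots,T_m)$, and let
$W(p)=\sum_i\U_i(T_i,p)$, which is not random. Apply the lemma with $T=T_i$,
$A=A_i$, $p=p_j$ and $q=2p_j$, and sum over the buyers:
\begin{equation}\label{eq-step}
  W(p_j)-W(p_{j-1})\ \le\
  \sum_i\U_i(A_i,p_j)+p_j\sum_i|T_i\setminus A_i|.
\end{equation}
The sets $T_i\setminus A_i$ are disjoint, and each of their items was sold
for at least $p_j$. So the last term is at most $R$. Taking expectations and
using \eqref{eq-utility},
\[
  W(p_j)-W(p_{j-1})\ \le\ (j+1)\,\E_j[R].
\]
Finally, sum over $j=1,\dots,K$. Since $W(p_0)=0$, we get
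\[
  W(p_K)\ \le\ (K+1)\sum_{j=1}^K\E_j[R]\ =\ K(K+1)\,\E[R].
\]
On the other hand,
$W(p_K)\ge\sum_i\bigl(v_i(T_i)-p_K|T_i|\bigr)\ge\opt-np_K\ge\opt/2$.
\end{proof}

\subsection{A Better Ratio with Fewer Thresholds}

The two terms on the right of \eqref{eq-step} are charged unevenly: the
first costs $j$ times the revenue, and the second costs the revenue only
once. Spacing the thresholds further apart balances them. Let
$s=\lfloor\log K\rfloor\ge1$ and $N=\lceil K/s\rceil$, so that
$K\le Ns\le2K$. The seller now draws her threshold $p_j$ uniformly from
$\{p_s,p_{2s},\dots,p_{Ns}\}$. Each buyer's price is still uniform on
$\{p_1,p_2,\dots,p_j\}$.

\begin{theorem}\label{thm-sparse}
For subadditive buyers, in any order and with any tie-breaking, the modified
strategy satisfies
\[
  \E[R]\ \ge\ \frac{s\cdot\opt}{12K^2}
  \ =\ \Omega\Bigl(\frac{\log\log n}{\log^2 n}\cdot\opt\Bigr).
\]
\end{theorem}

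\begin{proof}
Inequality \eqref{eq-utility} is unchanged. In deriving \eqref{eq-step},
take $q=2^sp_j=p_{j-s}$, which multiplies the last term by $2^s-1$. For
$j=s,2s,\dots,Ns$ this gives
\[
  W(p_j)-W(p_{j-s})\ \le\ (j+2^s-1)\,\E_j[R]\ \le\ 3K\,\E_j[R].
\]
Summing over these $j$, we obtain
$\opt/2\le W(p_K)\le W(p_{Ns})\le3KN\,\E[R]\le(6K^2/s)\,\E[R]$.
\end{proof}

\subsection{A Matching Lower Bound}

The instance below follows the design of \cite[Theorem 4.2]{CHK09}, in which
private items lure each buyer away from the shared items that carry the
welfare. We gain a factor of $\log\log n$ by giving the private items the
harmonic valuation of \cite{BBM08}. Unlike the valuations in \cite{CHK09},
ours have many additive components. We assume that a buyer leaves behind
items that are worthless to her, which is automatic at positive prices.
Other ties may be broken arbitrarily.

\begin{theorem}\label{thm-lower}
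For every sufficiently large $n$ there is an instance with $n$ items and XOS
buyers in which every arrival order and every sequence of uniform prices
give $R=O(\opt\cdot\log\log n/\log^2 n)$.
\end{theorem}

\begin{proof}
Fix an integer $k\ge2$, and put $m=k^3$, $L=k\ln k$ and $f(j)=L/m^j$. For
each of the $m$ buyers $B_i$, create a set $P_i$ of $m^k$ \emph{private}
items and, for each \emph{level} $j=k+1,\dots,2k$, a set $S_{ij}$ of $m^j$
\emph{shared} items. All these sets are disjoint.

Let $a_i$ be the additive function with value $f(j)$ on each item of
$S_{ij}$, value $f(j+1)$ on each item of $S_{\ell j}$ for $\ell\ne i$, and
value $0$ on private items. Define
\[
  h_i(S)=\sum_{r=1}^{|S\cap P_i|}\frac1r,
  \qquad v_i=\max\{a_i,h_i\}.
\]
The function $h_i$ is the maximum of the additive functions that place the
weights $1,\frac12,\frac13,\dots$ on $P_i$ in some order, so $v_i$ is XOS.
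Giving each $B_i$ the set $\bigcup_jS_{ij}$ shows that $\opt\ge mkL$.

Suppose that $B_i$ buys $D\ne\emptyset$ at a price $p>0$. If
$v_i(D)=h_i(D)$, then $D$ maximizes $h_i(S)-p|S|$ over the available sets.
Thus $D\subseteq P_i$ and $p\le1/|D|$, so she pays at most $1$.

Otherwise, call the sale \emph{shared}. Now $D$ maximizes $a_i(S)-p|S|$, so
it contains every available item of $a_i$-value above $p$ and none of
$a_i$-value below $p$. Let $f(t)$ be the least $a_i$-value of an item of
$D$. For each $r$, at most $m^r+(m-1)m^{r-1}\le2m^r$ items have $a_i$-value
$f(r)$. Hence $|D|\le4m^t$, and she pays at most $4m^tf(t)=4L$.

It remains to count the shared sales. In such a sale $p\le f(k+1)$. All of
$P_i$ is still available, since no other buyer values it, and it offers
utility at least $\ln(m^k)-m^kf(k+1)=3L-L/m>L$. Therefore
\begin{equation}\label{eq-outside}
  a_i(D)-p|D|>L,
\end{equation}
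and in particular $p<f(k+1)$. Define the \emph{type} of the sale as the
largest $j\in\{k+1,\dots,2k+1\}$ with $p<f(j)$. After a sale of type $j$, no
shared item of level below $j$ remains, because the buyer values each of
them at $f(j)$ or more.

Suppose that a later buyer $B_\ell$ makes a shared sale of the same type
$j$. Then some shared item remains, so $j\le2k$, and her price is at least
$f(j+1)$. Every remaining item whose $a_\ell$-value exceeds this price lies
in $S_{\ell j}$. Her utility is thus at most $a_\ell(S_{\ell j})=L$,
contradicting \eqref{eq-outside}. So there are at most $k+1$ shared sales.
Using $\ln k\le k-1$,
\[
  R\ \le\ m+4L(k+1)\ \le\ 5m\ \le\ \frac{5\,\opt}{k^2\ln k}.
\]

The instance has $n_k=m\sum_{j=k}^{2k}m^j$ items, and
$\log n_k=\Theta(k\log k)$. Given $n$, choose the largest $k$ with
$n_k\le n$ and add $n-n_k$ worthless items. Then $\log n=\Theta(k\log k)$,
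and so $k^2\ln k=\Theta(\log^2 n/\log\log n)$.
\end{proof}

\end{document}
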